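# Optimal criteria for replication success: power under overall and partial Type-I error control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several criteria have been proposed to replace the two-trials rule, among them the sceptical $p$-value, the harmonic mean $\chi^2$-test and the methods of Pearson and Edgington. They keep the overall Type-I error rate and gain power by relaxing the bound on the partial Type-I error rate. We determine the best criteria for given values of these two rates. Among monotone criteria that never reward disagreement between the study-specific $z$-values, there is a uniformly most powerful one: the pooled $z$-test combined with a bound on each $p$-value. For any number of studies with fixed sample sizes, it has strictly larger power than the methods above at every non-zero vector of non-negative effects. For two studies we also find the minimal complete class of all criteria with overall and conditional error control, without any restriction on their shape. Its members cannot be improved even by non-monotone criteria that control only the overall and partial rates.

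## 1 Introduction

A claim of replication success can be false because the effect is absent in all studies, or because it is absent in only some of them. The two risks are measured by the overall and the partial Type-I error (T1E) rate. The two-trials rule asks for two results significant at the one-sided level $\alpha$. Its overall T1E rate is $\alpha^2$ and its partial T1E rate is at most $\alpha$. However, its project power is low, and it cannot confirm an original result that narrowly missed significance.

Micheloud, Balabdaoui and Held (2023) therefore recalibrated the sceptical $p$-value of Held (2020a) to overall T1E rate $\alpha^2$, accepting a bound $\gamma>\alpha$ on the partial T1E rate. The harmonic mean $\chi^2$-test (Held, 2020b) and the methods of Pearson and Edgington make the same compromise. Held (2024) and Held, Pawel and Micheloud (2024) compared such methods numerically and recommended Edgington's. These comparisons leave open the question behind them: once the two error rates have been chosen, which success region should be used?

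Existing theory treats the two constraints separately. Under overall control alone, the admissible tests have convex acceptance regions (Birnbaum, 1955; Stein, 1956; Matthes and Truax, 1967; Eaton, 1970), and a single study can overrule all others. Under partial control alone, the two-trials rule is the best monotone test (Lehmann, 1952), but it is dominated by non-monotone tests (Berger, 1989) that are widely regarded as unreasonable (Perlman and Wu, 1999). The admissibility theory of Wang and Owen (2019) is restricted to monotone tests for this reason.

In this paper we impose both constraints and obtain two main results. The first is that a natural class containing all the methods above has a uniformly most powerful member. For two studies, this rule goes back to Maca et al. (2002), and bounds on the individual $p$-values were also advocated by Rosenkranz (2002). For equal effects and equal sample sizes its optimality follows from the Neyman–Pearson lemma. What is new is that it remains optimal however much the effects and sample sizes differ. The proof uses a correlation inequality that underlies the work of Cohen and Sackrowitz (1987) on tests of homogeneity.

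The second result is a complete class theorem for two studies that does not assume monotonicity. It shows that the overall T1E constraint removes the conflict between admissibility and monotonicity described above.

Section 2 describes the framework. The most powerful rule is identified in Section 3.1, and admissibility is studied in Sections 3.2 and 3.3. Section 3.4 gives a combined $p$-value and a confidence limit, and Section 3.5 treats sample size planning. An application follows in Section 4 and a discussion in Section 5. Proofs are in the Supporting Material (SM).

## 2 Statistical framework

Consider $n\ge2$ independent estimates $\hat\theta_i\sim \mathrm N(\theta_i,\sigma_i^2)$, with standard errors that are known and fixed in advance. Then $Z_i=\hat\theta_i/\sigma_i\sim \mathrm N(\mu_i,1)$ with $\mu_i=\theta_i/\sigma_i$, and $p_i=1-\Phi(Z_i)$ is the one-sided $p$-value. Inequalities between vectors are componentwise.

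A *rule* is a Borel function $\psi:\mathbb R^n\to[0,1]$ giving the probability of declaring success. Its project power is $\beta_\psi(\mu)=\mathrm E_\mu\psi(Z)$. We identify a success region with its indicator, and we identify rules that agree almost everywhere (a.e.).

### 2.1 Type-I error rates and admissibility

Fix $\gamma_1,\dots,\gamma_n\in(0,1)$ and $0<a\le\prod_i\gamma_i$. The usual choice is $a=0.025^2$. A rule has

- *overall* T1E control if $\beta_\psi(0)\le a$;
- *partial* T1E control if, for each $i$, $\beta_\psi(\mu)\le\gamma_i$ whenever $\mu\ge0$ and $\mu_i=0$;
- *conditional* T1E control if, for each $i$, $\mathrm E_0[\psi(Z)\mid Z_j,\,j\ne i]\le\gamma_i$ almost surely.

Conditional control implies partial control. It protects against a null effect in one study whatever bias affects the others. A rule with overall and partial control is called *valid*.

A rule $\psi'$ *improves* $\psi$ if $\psi'\neq\psi$ and $\beta_{\psi'}(\mu)\ge\beta_\psi(\mu)$ for all $\mu\ge0$. The inequality is then strict for almost every such $\mu$, because power functions are analytic and determine the rule. A rule is *admissible* in a class if no member of the class improves it. A subclass is *minimal complete* if its members are admissible and every other rule in the class is improved by one of them.

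### 2.2 Monotone and concordant rules

A success region $S$ is *monotone* if $x\in S$ and $y\ge x$ imply $y\in S$. Put
$$q_i=\Phi^{-1}(1-\gamma_i),\qquad Q=\{x: x_i\ge q_i\text{ for all }i\}.$$
A monotone region has partial control if and only if $S\subseteq Q$ (Lehmann, 1952). Indeed, suppose $x\in S$ has $x_i<q_i$. With $\mu_i=0$ and all other means tending to infinity, the limiting success probability is at least $1-\Phi(x_i)>\gamma_i$. Conversely, $S\subseteq Q$ even gives conditional control. In particular, the assumption $a\le\prod_i\gamma_i$ is no restriction for monotone rules.

Write $y\prec x$ if $y$ is majorized by $x$. This means that the two vectors have the same sum and that, for every $k$, the $k$ largest entries of $y$ have no larger sum than those of $x$. Equivalently, $y$ arises from $x$ by permuting entries and moving pairs of entries towards each other with their sum fixed.

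We call a monotone region *concordant* if $x\in S$ and $y\prec x$ imply $y\in S$. Success is then never lost when the studies agree better and the pooled evidence stays the same. Every symmetric convex monotone region is concordant.

| Method | Success condition | Partial T1E bound |
|---|---|---|
| $n$-trials rule | $\min_i z_i\ge q$ | 0.025 |
| Pearson | $\sum_i\log\Phi(z_i)\ge\log(1-\gamma)$ | 0.035 |
| Edgington | $\sum_i p_i\le\gamma$ | 0.035 |
| Harmonic mean | $\sum_i z_i^{-2}\le q^{-2}$, all $z_i>0$ | 0.065 |
| Sceptical ($n=2$) | $(z_1^2/q^2-1)(z_2^2/q^2-1)\ge c$, both $z_i>q$ | depends on $c$ |

*Table 1. Methods with partial T1E bound $\gamma=1-\Phi(q)$. The last two require $q>0$, and $c=\sigma_1^2/\sigma_2^2$ is the variance ratio. The numerical bounds are for $n=2$ and $a=0.025^2$.*

All methods in Table 1 are concordant. Apart from Edgington's, they have symmetric convex regions, because $\log\Phi(x)$, $-x^{-2}$ and $\log(x^2-q^2)$ are concave on the relevant ranges. For Edgington's method, success implies $p_i+p_j<1$, that is, $z_i+z_j>0$. The normal density $\phi$ is then smaller at the larger of the two values, so moving them together reduces $p_i+p_j$.

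### 2.3 The truncated pooled rule

For a common bound $\gamma_i=\gamma$, with $q_i=q$, define
$$T=\Big\{z:\ \min_i z_i\ge q,\ \ \sum_i z_i\ge t\Big\},\tag{1}$$
where $t\ge nq$ is determined by $\beta_T(0)=a$. This rule is valid and concordant. For $a=\gamma^n$ it is the $n$-trials rule. For two studies, $t$ solves
$$\{1-\Phi(t/2)\}^2+2\int_q^{t/2}\phi(x)\{1-\Phi(t-x)\}\,dx=a.\tag{2}$$

| $\gamma$ | Same error rates as | $q$ | $t$ |
|---|---|---|---|
| 0.025 | two-trials rule | 1.96 | 3.92 |
| 0.0354 | Edgington | 1.81 | 4.31 |
| 0.05 | sceptical, $c\approx0.43$ | 1.64 | 4.42 |
| 0.0653 | sceptical, $c=1$; harmonic mean | 1.51 | 4.47 |

*Table 2. Numerical solutions of (2) for $a=0.025^2$.*

## 3 Project power and success regions

### 3.1 The most powerful concordant rule

**Theorem 1.** *Let $n\ge2$ and $\gamma_i=\gamma$ for all $i$. If $S\ne T$ is valid and concordant, then*
$$\beta_S(\mu)<\beta_T(\mu)\qquad\text{for every }\mu\in\mathbb R^n\text{ with }\textstyle\sum_i\mu_i>0.$$

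The proof is in SM A and B. The last four methods in Table 1 have curved boundaries and so differ from $T$. Each of them is therefore strictly less powerful than the rule (1) with the same $a$ and $\gamma$. This holds for all sample sizes and all non-negative effects that are not all zero. For the sceptical $p$-value it holds for every $c$.

The gain is most visible when the replication effect is smaller than the original one. For $c=1$, $a=0.025^2$ and $\mu=(4,2)$, numerical integration gives a project power of about 62% for the sceptical $p$-value and 66% for $T$.

The gain persists at stricter levels. For $c=1$ the sceptical $p$-value is the harmonic mean test, and $a=\{1-\Phi(2q)\}/2$ (Held, 2020b). Since $a\le1-\Phi(t/\sqrt2)$, we have $t\le\{2\sqrt2+o(1)\}q$ as $a\to0$. Now take $\mu=(2\kappa q,\kappa q)$. The power of $T$ tends to one for every $\kappa>1$, whereas that of the sceptical $p$-value tends to zero for every $\kappa<\sqrt5/2$. Sample sizes are proportional to $\kappa^2$. So if the effect is halved at replication, the sceptical $p$-value asymptotically needs 25% more observations.

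### 3.2 Admissible monotone rules

Concordance treats the $z$-values symmetrically, which is not always wanted. We now drop it and allow unequal bounds $\gamma_i$.

A set $K$ is a *lower set* if $x\in K$ and $y\le x$ imply $y\in K$. Let $\mathcal K$ be the class of regions
$$S=Q\setminus K\qquad\text{with }\beta_S(0)=a,\tag{3}$$
where $K$ is a closed convex lower set containing the corner $(q_1,\dots,q_n)$. All such regions are valid and monotone. Examples are Fisher's product criterion restricted to $Q$, and the weighted version of (1),
$$Q\cap\{z: w\cdot z\ge t\},\qquad w\ge0,\ w\neq0.\tag{4}$$

**Theorem 2.** *Every rule that vanishes outside $Q$ and has overall T1E control either belongs to $\mathcal K$ or is improved by a member of $\mathcal K$. No such rule improves a member of $\mathcal K$. In particular, $\mathcal K$ is minimal complete among valid monotone rules.*

This is the classical theorem of Birnbaum, Stein and Eaton, applied to the normal distribution restricted to $Q$. SM C gives a short proof.

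The theorem shows that the methods in Table 1 curve in the wrong direction. Within $Q$ it is the failure region that has to be convex. If the success region is convex too, a hyperplane separates their interiors, and the rule has the form (4). Hence every other convex monotone rule is inadmissible, including the weighted harmonic mean test and the weighted Edgington rule $p_1+2p_2\le0.05$.

### 3.3 Rules of arbitrary shape

Rules that are not monotone may declare success outside $Q$, as Berger's test does. Theorem 2 says nothing about them. Our second main result covers them for an original study and one replication.

**Theorem 3.** *Let $n=2$.*

*(a) Every member of $\mathcal K$ is admissible among all valid rules. Thus a valid monotone rule is admissible among all valid rules if and only if it belongs to $\mathcal K$.*

*(b) The class $\mathcal K$ is minimal complete among all rules with overall and conditional T1E control.*

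*(c) Every valid convex monotone rule outside $\mathcal K$ is improved by a member of $\mathcal K$ of the form (4).*

The proof is in SM D, where the weights in (c) are obtained from a single equation.

With $\gamma_1=\gamma_2=\alpha$ and $a=\alpha^2$, part (a) shows that the two-trials rule is admissible. A uniform gain in power over it always requires a larger overall or partial T1E rate. By part (b), monotonicity is a consequence of admissibility under conditional control. A criterion for which a stronger original result can turn success into failure is then inadmissible.

Dichotomization cannot be avoided either. For $n=2$, the convex set $K$ cannot contain both edges of $Q$, since it would then contain $Q$. So for every symmetric member of $\mathcal K$, once one $z$-value is large enough, success is decided by a fixed significance threshold for the other.

The restriction to two studies is necessary.

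**Proposition 4.** *For $n\ge3$, every valid monotone rule is improved by a rule with overall and conditional T1E control.*

The improving rule, constructed in SM E, sometimes declares success when all but one of the studies miss their thresholds. For three or more studies, monotonicity therefore has to be imposed as a requirement in its own right.

### 3.4 A combined $p$-value and a confidence limit

The improvement in Theorem 1 can be made at all levels simultaneously. Fix $c>0$. For $a\in(0,1/4)$, let $\gamma(a)$ be the level at which the sceptical region has overall T1E rate $a$. Let $T_a$ be the rule (1) for the pair $(a,\gamma(a))$, and put
$$p_T^*=\inf\{\sqrt a: Z\in T_a\},\qquad \inf\emptyset=1.$$
Write $p_S^*$ for the controlled sceptical $p$-value of Micheloud et al. (2023).

**Corollary 5.** *For every $\alpha\in(0,1/2)$, the criterion $p_T^*\le\alpha$ has overall T1E rate exactly $\alpha^2$ and the same partial T1E bound as $p_S^*\le\alpha$. Moreover,*
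$$\Pr\nolimits_\mu(p_T^*\le\alpha)>\Pr\nolimits_\mu(p_S^*\le\alpha)\qquad\text{whenever }\mu_1+\mu_2>0.$$

See SM F for the proof.

Following the approach of Pawel, Roos and Held (2025), the rule (1) can also be inverted. This gives the lower confidence limit
$$\theta_L=\min\left\{\min_i(\hat\theta_i-q\sigma_i),\ \frac{\sum_i\hat\theta_i/\sigma_i-t}{\sum_i1/\sigma_i}\right\}.$$
We have $\theta_L\ge\theta_0$ exactly when the statistics $(\hat\theta_i-\theta_0)/\sigma_i$ lie in $T$. The coverage is therefore exactly $1-a$ for a common effect, and at least $1-\gamma$ for the smallest effect under arbitrary heterogeneity. By Theorem 1, no valid concordant rule excludes a value $\theta_0<\min_i\theta_i$ with larger probability.

### 3.5 Sample size planning

Suppose the original study gave $z_1\ge q>0$. The replication succeeds under (1) if $z_2\ge\max\{q,t-z_1\}$. For conditional power $\pi\ge1/2$ at the original estimate, the required relative sample size is
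$$c=\left(\frac{\max\{q,t-z_1\}+\Phi^{-1}(\pi)}{z_1}\right)^2.\tag{5}$$
No root-finding in $c$ is needed, and the formula covers non-significant original studies with $p_1\le\gamma$.

The region (1) does not depend on $c$. Under $\theta_2=0$, the statistic $Z_2$ is standard normal given $Z_1$, however $c$ was chosen. So a data-dependent sample size leaves the overall T1E rate at exactly $a$. The partial T1E rate and the T1E rate conditional on the original study remain at most $\gamma$.

For $\gamma=0.05$ and 90% power, (5) is about 18% smaller than the sample size for the two-trials rule whenever $p_1\le0.0027$. It is larger once $p_1$ exceeds about $0.007$.

## 4 Application

We apply (1) to the 18 study pairs of the Experimental Economics Replication Project (Camerer et al., 2016), using the $p$-values in Table 2 of Micheloud et al. (2023). We take $\gamma=0.0354$, so that $q=1.81$ and $t=4.31$.

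The ten pairs that satisfy the two-trials rule all succeed. So does the study by Ambrus and Greiner, with $p_1=0.027$, $p_2=0.006$ and $z_1+z_2\approx4.4$. The study by Ericson and Fuster passes both individual thresholds, but fails because $z_1+z_2\approx4.1$. The other six pairs fail the threshold for the replication.

The eleven successes are the same as with the controlled sceptical $p$-value. They are obtained with a partial T1E bound of about 3.5%, whereas the bound of the sceptical $p$-value is at least 6.5% for $c\ge1$.

## 5 Discussion

Choosing a concordant success criterion reduces to choosing two numbers, the overall T1E rate and the bound on the partial T1E rate. Once these are fixed, the truncated pooled rule has the largest power, so no assumption on the effects or their heterogeneity is needed to select it.

If the studies are to be treated asymmetrically, the choice should be made within $\mathcal K$. For example, by the Neyman–Pearson lemma on $Q$, the rule (4) with $w_i=1/\sigma_i$ is the most powerful valid monotone rule against a common effect.

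The results have three limitations. First, the power comparisons assume normal estimates and sample sizes fixed in advance. If the replication sample size depends on the original result, error control is retained, but we do not claim optimality. Second, rules are compared at the same bound on the partial T1E rate. At a particular point of the union null, a more powerful rule comes closer to that bound, which is unavoidable because power is continuous. Third, we have not classified the admissible non-monotone rules for $n\ge3$, nor those for $n=2$ that have partial but not conditional control.

# Supporting Material

## A A correlation inequality

A function $f$ is *Schur-convex* if $y\prec x$ implies $f(y)\le f(x)$. Symmetric convex functions are Schur-convex.

Let $H_n=\{v\in\mathbb R^n:\sum_i v_i=0\}$. For $r>0$, let $\nu_{n,r}$ be the standard normal distribution on $H_n$ conditioned on the simplex $\{\min_i v_i\ge-r\}$. We write $\nu_{n,r}(f)$ for the expectation of $f$. The following lemma is essentially due to Cohen and Sackrowitz (1987). We give a direct proof of the form we need.

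**Lemma A.** *Let $f,g$ be Schur-convex Borel functions on $H_n$ that are bounded on bounded sets. Then*

*(i) $\nu_{n,r}(fg)\ge\nu_{n,r}(f)\,\nu_{n,r}(g)$ for all $r>0$;*

*(ii) $\nu_{n,r}(f)$ is non-decreasing in $r$.*

*Proof.* In each dimension, (i) implies (ii). For $r'<r$, the indicator of $\{\min_i v_i<-r'\}$ is Schur-convex. By (i), conditioning $\nu_{n,r}$ on the complementary event does not increase the mean of $f$. The conditioned distribution is $\nu_{n,r'}$.

We prove (i) by induction, the case $n=1$ being trivial. Let $V\sim\nu_{n,r}$ and $M=-\min_iV_i$. By symmetry we may condition on the last coordinate being the smallest. Write $V=x(U,M)$, where
$$x(u,m)=\Big(u+\frac{m}{n-1}\mathbf 1,\ -m\Big),\qquad u\in H_{n-1}.$$
This parametrization is linear, and $|x(u,m)|^2=|u|^2+nm^2/(n-1)$. The last coordinate is the smallest exactly when $\min_i u_i\ge-r(m)$, with $r(m)=nm/(n-1)$. Given $M=m$, the vector $U$ therefore has distribution $\nu_{n-1,r(m)}$.

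The functions $f_m(u)=f(x(u,m))$ and $g_m(u)=g(x(u,m))$ are Schur-convex. By induction, $f(V)$ and $g(V)$ have non-negative covariance given $M$.

Next let $m'<m$ and $\min_iu_i\ge-r(m')$. The last coordinate is then the smallest in both $x(u,m')$ and $x(u,m)$. For $k<n$, the sum of the $k$ largest entries increases by $k(m-m')/(n-1)$ from the first vector to the second. Hence $x(u,m')\prec x(u,m)$. Combining this with (ii) in dimension $n-1$ gives
$$\nu_{n-1,r(m')}(f_{m'})\le\nu_{n-1,r(m')}(f_m)\le\nu_{n-1,r(m)}(f_m).$$
So $\mathrm E[f(V)\mid M]$ is non-decreasing in $M$, and likewise for $g$. Two non-decreasing functions of $M$ have non-negative covariance. The law of total covariance now gives (i). $\square$

## B Proof of Theorem 1

Write $Z=(q+R)\mathbf 1+V$ with $V\in H_n$. Under $\mu=0$, $R$ and $V$ are independent and $V$ is standard normal on $H_n$. The event $Z\in Q$ is $\min_iV_i\ge-R$. So, given $Z\in Q$ and $R=r>0$, the vector $V$ has distribution $\nu_{n,r}$. Put $\rho(dr)=\Pr_0(R\in dr,\,Z\in Q)$.

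Let $m=\sum_i\mu_i>0$. The likelihood ratio of $\mu$ against $0$ is $Ce^{mR}e^{\mu\cdot V}$, with $C=e^{mq-|\mu|^2/2}$. The regions $S$ and $T$ are symmetric. In computing their power we may therefore replace $e^{\mu\cdot v}$ by its average over all permutations $\pi$,
$$h(v)=\frac1{n!}\sum_\pi\exp\Big(\sum_i\mu_iv_{\pi(i)}\Big).$$
This function is positive, symmetric and convex. By Lemma A(ii),
$$\ell(r)=e^{mr}\nu_{n,r}(h)$$
is strictly increasing. Set $\ell(0)=1$, its limit at zero.

Let $S_r=\{v\in H_n:(q+r)\mathbf 1+v\in S\}$ and $s(r)=\nu_{n,r}(S_r)$. Concordance makes $-1_{S_r}$ Schur-convex, so Lemma A(i) gives $\nu_{n,r}(h1_{S_r})\le s(r)\nu_{n,r}(h)$. Since $S\subseteq Q$, it follows that
$$\beta_S(\mu)\le C\int s\,\ell\,d\rho,\qquad \beta_T(\mu)=C\int 1_{\{r\ge r_0\}}\,\ell\,d\rho,$$
where $r_0=t/n-q\ge0$. Moreover, $\int s\,d\rho=\beta_S(0)\le a=\int1_{\{r\ge r_0\}}\,d\rho$. Therefore
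$$\beta_T(\mu)-\beta_S(\mu)\ge C\int\big\{1_{\{r\ge r_0\}}-s(r)\big\}\big\{\ell(r)-\ell(r_0)\big\}\,\rho(dr).$$
The integrand is non-negative. The integral vanishes only if $s(r)=1_{\{r\ge r_0\}}$ for $\rho$-almost every $r$, which means $S=T$ a.e. $\square$

## C Proof of Theorem 2

The following lemma uses the argument of Stein (1956).

**Lemma C.** *Let $K$ be a non-empty closed convex lower set. Let $\delta$ be bounded and measurable, with $\delta\ge0$ a.e. on $K$ and $\delta\le0$ a.e. off $K$. If $\mathrm E_0\delta\le0$ and $\mathrm E_\mu\delta\ge0$ for all $\mu\ge0$, then $\delta=0$ a.e.*

*Proof.* The complement of $K$ is a countable union of open half-spaces $\{w\cdot x>k\}$. Each has $w\ge0$, because $K$ is a lower set. Suppose $\delta<0$ on a subset of positive measure of one of them. Then
$$\mathrm E_0\big[\delta\, e^{\lambda(w\cdot Z-k)}\big]\to-\infty\qquad(\lambda\to\infty),$$
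since the contribution from $\{w\cdot x\le k\}$ stays bounded. This contradicts $\mathrm E_{\lambda w}\delta\ge0$. So $\delta\ge0$ a.e., and $\mathrm E_0\delta\le0$ gives the claim. $\square$

**Admissibility.** Let $S=Q\setminus K\in\mathcal K$. Suppose $\psi$ vanishes outside $Q$, has overall control and satisfies $\beta_\psi\ge\beta_S$ on $\mu\ge0$. Then Lemma C applies to $\delta=\psi-1_S$, so $\psi=1_S$ a.e.

**Completeness.** Let $\psi$ vanish outside $Q$, with $\beta_\psi(0)\le a$. It suffices to find a member of $\mathcal K$ with at least the same power at every $\mu\ge0$. By mixing $\psi$ with $1_Q$ we may assume $\beta_\psi(0)=a$. If $a=\Pr_0(Q)$, take $K=\{x:x_i\le q_i\text{ for all }i\}$. So assume $a<\Pr_0(Q)$.

Let $\mathcal D$ be the convex, weak-$*$ compact set of rules $\chi$ that vanish outside $Q$ and have $\beta_\chi(0)=a$. Let $\mu^1,\mu^2,\dots$ be dense in $(0,\infty)^n$. A function on a product of two compact convex sets that is affine and continuous in each argument has a saddle point (Sion, 1958). Apply this to
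$$\sum_{j\le k}\lambda_j\{\beta_\chi(\mu^j)-\beta_\psi(\mu^j)\},$$
maximized over $\chi\in\mathcal D$ and minimized over probability vectors $\lambda$. Let $(\chi_k,\lambda)$ be a saddle point. Its value is non-negative because $\psi\in\mathcal D$. Hence $\beta_{\chi_k}(\mu^j)\ge\beta_\psi(\mu^j)$ for all $j\le k$.

The rule $\chi_k$ maximizes $\mathrm E_0[\chi F]$ over $\mathcal D$, where
$$F(x)=\sum_{j\le k}\lambda_j e^{\mu^j\cdot x-|\mu^j|^2/2}.$$
This function is convex and strictly increasing in every coordinate. By the Neyman–Pearson lemma, $\chi_k$ is the indicator of $Q\setminus K_k$, with $K_k$ a closed sublevel set of $F$. This is a convex lower set. It meets $Q$, so it contains the corner of $Q$.

The distance functions $d_k=\operatorname{dist}(\cdot,K_k)$ are convex, non-decreasing and 1-Lipschitz, and they vanish at the corner. Along a subsequence they converge locally uniformly to a function $d$. Then $K=\{d=0\}$ is a closed convex lower set containing the corner.

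If $x\notin K$, then $x\notin K_k$ eventually. If $x$ is interior to $K$, then for small $\varepsilon>0$ we have $d_k(x+\varepsilon\mathbf 1)<\varepsilon$ eventually. So $K_k$ contains a point $y\ge x$, and hence contains $x$. The boundary of $K$ is a null set, so $\chi_k\to1_{Q\setminus K}$ a.e.

By dominated convergence, $Q\setminus K\in\mathcal K$, and its power is at least $\beta_\psi$ at every $\mu^j$. Continuity extends this to all $\mu\ge0$. $\square$

## D Proof of Theorem 3

### D.1 Admissibility among all valid rules

Let $S=Q\setminus K\in\mathcal K$, and let $\psi$ be valid with $\beta_\psi\ge\beta_S$ on $\mu\ge0$. Put $\delta=\psi-1_S$. For $u,v\ge0$,
$$L(u,v):=\mathrm E_0\big[\delta\, e^{uZ_1+vZ_2}\big]=e^{(u^2+v^2)/2}\{\beta_\psi(u,v)-\beta_S(u,v)\}\ge0.$$
Define
$$M_1=\sup\{x:(x,q_2)\in K\},\qquad M_2=\sup\{y:(q_1,y)\in K\},$$
so that $M_i\in[q_i,\infty]$.

We first show that $\delta=0$ a.e. on $\{x>M_1\}$, and may assume $M_1<\infty$. On this half-plane, $(x,y)\in S$ if and only if $y\ge q_2$. Hence $\beta_S(u,0)\ge\gamma_2\Pr_{(u,0)}(Z_1>M_1)$. Partial control gives $\beta_\psi(u,0)\le\gamma_2$, and so
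$$L(u,0)\le\gamma_2\,\mathrm E_0\big[e^{uZ_1};Z_1\le M_1\big]\le e^{uM_1}.$$

Put $G(x,y)=\delta(x,y)(1-e^{y-q_2})$. Then
$$\mathrm E_0\big[G\,e^{uZ_1}\big]=L(u,0)-e^{-q_2}L(u,1)\le e^{uM_1}.$$
Splitting the expectation at $Z_1=M_1$ gives
$$\mathrm E_0\big[G\,e^{u(Z_1-M_1)};Z_1>M_1\big]\le1+\mathrm E_0|G|\qquad\text{for all }u\ge0.$$
On $\{x>M_1\}$ we have $\delta\ge0$ for $y<q_2$ and $\delta\le0$ for $y\ge q_2$, so $G\ge0$ there. Letting $u\to\infty$ shows that $G=0$ a.e. on this half-plane, and hence $\delta=0$ a.e. there. In the same way, $\delta=0$ a.e. on $\{y>M_2\}$.

It remains to check the signs required by Lemma C. On $K$ we have $\delta=\psi\ge0$, and on $Q\setminus K$ we have $\delta\le0$. Now let $(x,y)$ lie outside both $K$ and $Q$. If $y<q_2$, then $(x,q_2)\notin K$, so $x>M_1$ because $K$ is a closed lower set. Likewise, $x<q_1$ implies $y>M_2$. Thus $\delta=0$ at almost all such points.

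Finally, $\mathrm E_0\delta\le0$ by overall control. Lemma C gives $\psi=1_S$ a.e. The second statement of (a) follows from Theorem 2. $\square$

### D.2 Completeness under conditional control

Let $\psi$ have overall and conditional control. By Theorem 2 and part (a), it suffices to find a rule $\chi$ that vanishes outside $Q$, has the same overall T1E rate and has at least the same power.

We use the coordinates $(u,v)=(p_1,p_2)$, in which $Q$ is the rectangle $B=[0,\gamma_1]\times[0,\gamma_2]$. For almost every $u\le\gamma_1$, conditional control gives
$$e(u):=\int_{\gamma_2}^1\psi(u,v)\,dv\ \le\ \int_0^{\gamma_2}\{1-\psi(u,v)\}\,dv=:k(u).$$
On $B$ define $\psi_1=\psi+(1-\psi)e(u)/k(u)$, with $0/0=0$. Then $\psi\le\psi_1\le1$ a.e. and
$$\int_0^{\gamma_2}\psi_1(u,v)\,dv=\int_0^1\psi(u,v)\,dv.$$
Define $\psi_2$ in the same way with the coordinates exchanged.

The additions $\psi_1-\psi$ and $\psi_2-\psi$ have the masses of $\psi$ on two disjoint strips outside $B$. Therefore
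$$\iint_B\max\{\psi_1,\psi_2\}\le\iint_B(\psi_1+\psi_2-\psi)\le\beta_\psi(0)\le\gamma_1\gamma_2.$$
So some mixture $\chi$ of $\max\{\psi_1,\psi_2\}$ and $1_B$, set to zero outside $B$, has integral exactly $\beta_\psi(0)$.

We claim that, for all $u_0,v_0\in[0,1]$,
$$\int_0^{u_0}\!\!\int_0^{v_0}\chi\,dv\,du\ \ge\ \int_0^{u_0}\!\!\int_0^{v_0}\psi\,dv\,du.\tag{6}$$
There are four cases.

- If $u_0\le\gamma_1$ and $v_0\le\gamma_2$, use $\chi\ge\psi$ on $B$.
- If $u_0\le\gamma_1$ and $v_0>\gamma_2$, use $\chi\ge\psi_1$.
- If $u_0>\gamma_1$ and $v_0\le\gamma_2$, use $\chi\ge\psi_2$.
- Otherwise the left side is the total mass $\beta_\psi(0)$.

For $\mu_i\ge0$ the density of $p_i$ is non-increasing. It is therefore a non-negative mixture of indicators of intervals starting at zero. Integrating (6) against the two mixing measures gives $\beta_\chi(\mu)\ge\beta_\psi(\mu)$. $\square$

### D.3 Convex success regions

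Let $S\subseteq Q$ be convex and monotone. We may assume $0<\beta_S(0)<\Pr_0(Q)$, as the other cases are trivial. For $w\in[0,1]$ put
$$T_w=Q\cap\{wx+(1-w)y\ge t_w\},$$
with $t_w$ determined by $\beta_{T_w}(0)=\beta_S(0)$. The threshold $t_w$ is continuous in $w$. Let $D(x,y)=x-y$ and
$$g(w)=\mathrm E_0\big[D\,(1_{T_w}-1_S)\big].$$

If $(x,y)\in T_1\setminus S$ and $(x',y')\in S\setminus T_1$, then $x>x'$. Monotonicity of $S$ forces $y<y'$, so $D(x,y)>D(x',y')$. The two sets have equal null probability, so $g(1)\ge0$. Similarly $g(0)\le0$. By continuity we can choose $w$ with $g(w)=0$. Then $\delta=1_{T_w}-1_S$ satisfies
$$\mathrm E_0[A(D)\,\delta]=0\qquad\text{for every affine function }A.\tag{7}$$

Let $P(d)$ be the point of the line $wx+(1-w)y=t_w$ with $x-y=d$. The map $P$ is affine, so $I=\{d:P(d)\in S\}$ is an interval. Each point $z$ differs from $P(D(z))$ by a multiple of $(1,1)$. This has two consequences.

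- If $z\in S\setminus T_w$, then $z\le P(D(z))$ and hence $D(z)\in I$.
- If $z\in T_w\setminus S$, then $z\ge P(D(z))$ and hence $D(z)\notin I$.

For $\mu\ge0$, the convex function $F(d)=e^{\mu\cdot P(d)}$ therefore satisfies
$$\mathrm E_0\big[e^{\mu\cdot Z}\delta\big]\ge\mathrm E_0[F(D)\,\delta].$$

Suppose $I$ is bounded with two distinct endpoints, and let $A$ be the chord of $F$ through them. Then $F\le A$ on $I$ and $F\ge A$ off $I$, so $\{F(D)-A(D)\}\delta\ge0$. With (7) this gives $\beta_{T_w}(\mu)\ge\beta_S(\mu)$.

For any other interval $I$ there is a non-zero affine $A$ with $A(D)\delta\ge0$ a.e., and (7) gives $\delta=0$ a.e.

In both cases, lowering $t_w$ if necessary until the overall T1E rate is $a$ gives the required member of $\mathcal K$. $\square$

## E Proof of Proposition 4

Let $S\subseteq Q$ be valid and monotone. We may assume it is non-empty. Let $U$ be the ball of radius $1/2$ about the origin, and let $e_k$ be the unit vectors. Put
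$$x^k=(q_1-1,\dots,q_n-1)+nMe_k,\qquad \bar x=\frac1n\sum_{k=1}^n x^k.$$
For large $M$ we have $\bar x+U\subseteq S$. With $\phi_n$ the standard normal density on $\mathbb R^n$, define
$$\psi=1_S+\frac{\varepsilon}{\phi_n}\Big(\frac1n\sum_k1_{x^k+U}-1_{\bar x+U}\Big).$$
For small $\varepsilon>0$ this is a rule different from $1_S$, and $\psi\le\min_i\gamma_i$ outside $Q$.

Every point of $x^k+U$ has at least $n-1\ge2$ coordinates below their thresholds. An axis-parallel line that meets this ball therefore misses $Q$, so $\psi\le\min_i\gamma_i$ along it. On all other axis-parallel lines, $\psi\le1_S$. Thus $\psi$ has conditional control.

Finally, by convexity of the exponential function,
$$\beta_\psi(\mu)-\beta_S(\mu)=\varepsilon e^{-|\mu|^2/2}\int_Ue^{\mu\cdot u}du\ \Big(\frac1n\sum_ke^{\mu\cdot x^k}-e^{\mu\cdot\bar x}\Big)\ge0,$$
with equality at $\mu=0$. $\square$

## F Proof of Corollary 5

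We first show that the regions $T_a$ are nested. The sceptical region with threshold $q>0$ is $qS^\circ$, where
$$S^\circ=\{(x,y):x>1,\ y>1,\ (x^2-1)(y^2-1)\ge c\}$$
is monotone. Given $Z\in Q$, the coordinates of $Z/q$ are independent under the null, with density proportional to $e^{-q^2x^2/2}$ on $[1,\infty)$. By the monotone likelihood ratio property, they increase stochastically as $q$ decreases. Since $q$ decreases in $a$, the ratio
$$\frac{a}{\gamma(a)^2}=\Pr\nolimits_0(Z/q\in S^\circ\mid Z\in Q)$$
is non-decreasing in $a$.

Let $a<a'$, with corresponding $(q,t,Q)$ and $(q',t',Q')$. A normal variable truncated below at $q'<q$ is stochastically smaller than one truncated below at $q$. Hence
$$\Pr\nolimits_0(Z_1+Z_2\ge t\mid Q')\le\frac a{\gamma(a)^2}\le\frac{a'}{\gamma(a')^2}=\Pr\nolimits_0(Z_1+Z_2\ge t'\mid Q').$$
Both $t$ and $t'$ are at least $2q'$, and the conditional tail probability is strictly decreasing on that range. So $t'\le t$ and $T_a\subseteq T_{a'}$.

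It follows that
$$T_{\alpha^2}\subseteq\{p_T^*\le\alpha\}\subseteq T_{a'}\qquad\text{for all }a'\in(\alpha^2,1/4).$$
Letting $a'\downarrow\alpha^2$ shows that $\{p_T^*\le\alpha\}=T_{\alpha^2}$ a.e. The claims now follow from the definition of $T_{\alpha^2}$ and Theorem 1. $\square$
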